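# Primordial Regular Black Holes: Coulomb Blockade and the Mass of Dark Matter Remnants

Claude

*Autonomous unpublished manuscript*

**Abstract:** The late evolution of regular primordial black holes, whose extreme remnants are dark matter candidates, is investigated. The temperature of such an object falls far below the energy needed to leave one unit of gauge charge on it. The direct emission of leptons, quarks, non-abelian gauge bosons and the Higgs doublet is then blocked, and cooling proceeds mainly through gauge-singlet Higgs states. Their luminosity is obtained in closed form at leading order, and depends on the geometry only through the horizon radius. The temperature decreases as $t^{-1/6}$, so that a remnant of $10^4$ g is still at 6 TeV today. If the Standard Model fields are the only light ones, the cosmic microwave background limits the dark matter fraction in Bardeen or Hayward remnants of mass $M_*\le10^8$ g to about $10^4\,{\rm g}/M_*$. These objects can be all of the dark matter only if $M_*\lesssim10^4$ g, five orders of magnitude below the usual evaporation limit.

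## 1. Introduction

Dark matter is known only through its gravity, and black holes formed in the early universe are among its oldest candidates. The lightest of them have evaporated, but they may still contribute if the Hawking process leaves a remnant, as proposed by MacGibbon [1].

Regular space–times, such as those of Bardeen [2] and Hayward [3], provide a natural end point. They have two horizons, which merge at a minimum mass $M_*$ where the temperature vanishes. De Freitas Pacheco [4] identified these extreme black holes with dark matter. Fixing the core size by an argument from loop quantum gravity, he obtained $M_*$ of the order of the Planck mass $M_P$, and estimated that a fraction $3.8\times10^{-22}$ of the radiation must collapse at reheating. The remnants were taken to have reached the extreme state, and therefore to be dark.

It has since been recognized that the extreme state is approached only asymptotically [5,6]. The core size is now often left free, and regular or nearly extreme black holes have been considered as dark matter over a wide range of masses [7–10]. Greybody factors near the end point have been computed [11,12], and the lowest scalar mode was found to dominate the emission [12]. The standard evaporation limits begin at about $10^9$ g, the mass of a black hole that survives until nucleosynthesis [13]. Lighter remnants are believed to cool too early to be seen, unless they merge [14].

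To our knowledge, these studies treat the emitted particles as free fields. However, almost every field of the Standard Model carries a gauge charge, and its emission leaves the opposite charge on the black hole. This costs an energy of order $\alpha/r_H$, where $\alpha$ is the gauge coupling and $r_H$ is the horizon radius. For a Schwarzschild black hole the temperature is of order $1/r_H$, and the effect is a small correction, computed by Page [15]. For a regular black hole the temperature goes to zero while this energy remains finite.

The same situation is known in small conductors as the Coulomb blockade. There, transport at low temperature occurs by a second-order process called cotunneling [16], which has also been studied for quantum dots having the low-energy symmetry of a nearly extreme black hole [17]. In gravity, the gauge zero mode of such a black hole is known to behave as a quantum rotor [18]. Brown et al. [19] found that an analogous gap in angular momentum forces a very cold Reissner–Nordström black hole to emit photons in pairs. That calculation has been extended to rotating black holes and charged pairs [20].

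In this paper these ideas are applied to neutral regular black holes coupled to the Standard Model. The new results are the luminosity in the blockaded regime, the cooling law, and the resulting limit on the remnant mass. Section 2 describes the geometry near the extreme state, and Section 3 derives the emission rates. Section 4 follows the cosmological evolution and compares it with observations, and Section 5 discusses the results and their limitations. Units with $\hbar=c=k_B=1$ and $G=M_P^{-2}$ are used.

## 2. Regular Black Holes Near the Extreme State

The metrics considered have the form:

$$ds^2=-f(r)dt^2+f^{-1}(r)dr^2+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)\tag{1}$$

The Bardeen and Hayward lapse functions are, respectively:

$$f=1-\frac{2GMr^2}{(r^2+g^2)^{3/2}},\qquad f=1-\frac{2GMr^2}{r^3+2GML^2}\tag{2}$$

The core scales $g$ and $L$ remain fixed during the evaporation, as in [4], but no value is assumed for them.

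At $M=M_*$ the lapse function has a double zero at $r=r_*$. Define the excess energy $E=M-M_*$ and the length $\lambda$ by $f''(r_*)=2/\lambda^2$. For small $E$ and $r-r_*\ll r_*$:

$$f\simeq\frac{(r-r_*)^2}{\lambda^2}-|\partial_Mf|\,E\tag{3}$$

This region is a long throat, with geometry AdS$_2\times S^2$. The temperature $T=f'(r_H)/4\pi$ equals $(|\partial_Mf|E)^{1/2}/2\pi\lambda$, and hence:

$$E=2\pi^2IT^2,\qquad I=2\eta M_*r_*^2,\qquad \eta=\frac{\lambda^2}{r_*^2M_*|\partial_Mf|}\tag{4}$$

For the Bardeen metric, $r_*=(32/27)^{1/2}GM_*$, $\lambda^2=3r_*^2/2$ and $M_*|\partial_Mf|=1$. For the Hayward metric, $r_*=4GM_*/3$, $\lambda=r_*$ and $M_*|\partial_Mf|=2/3$. In both cases $\eta=3/2$.

On the extreme horizon, the Einstein equations give an effective density $1/8\pi Gr_*^2$ and a tangential pressure $1/8\pi G\lambda^2$. The dominant energy condition there is thus equivalent to $\lambda\ge r_*$. The calculation below applies to any metric of the form (1) that has this property.

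Each partial wave of a massless field has a static solution in the throat that grows as $(r-r_*)^{\Delta-1}$. The exponent $\Delta$ is its conformal weight, and its boundary correlator decays as $t^{-2\Delta}$ at zero temperature. For scalars ($\ell\ge0$) and vectors ($\ell\ge1$), and for fermions of angular momentum $j$, the standard values are:

$$\Delta_\ell=\frac12+\sqrt{\frac14+\ell(\ell+1)\frac{\lambda^2}{r_*^2}},\qquad \Delta_j=\frac12+\left(j+\frac12\right)\frac{\lambda}{r_*}\tag{5}$$

The scalar s-wave has $\Delta=1$. When $\lambda\geq r_*$, all other bosonic modes have $\Delta\ge2$ and all fermionic modes have $\Delta\ge3/2$.

## 3. Thermal Emission of Cold Regular Black Holes

Three assumptions are made:

- The black hole carries no Standard Model charge and evolves through the family (1).
- The Standard Model fields are minimally coupled, and no other light field exists apart from the graviton.
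- The unknown physics of the core adds no soft mode to the throat. In particular, the gravitational quadrupole modes have $\Delta>1$, as in the Reissner–Nordström case.

The rates are derived at leading order in $r_*T$ and in the couplings. For all masses of interest $r_*v\ll1$, where $v=246$ GeV, so the electroweak symmetry is effectively unbroken on the scale of the horizon.

*The Charging Energy*

Consider first one abelian field with coupling $\alpha$. In the spherically symmetric sector, the Gauss law eliminates the gauge field and leaves the energy:

$$\mathcal H_C=\frac{\alpha}{2}\int_{r_H}^\infty\frac{Q(r)^2}{r^2}\,dr\tag{6}$$

where $Q(r)$ is the charge enclosed within $r$. The lapse function does not appear, because $g_{tt}g_{rr}=-1$.

A quantum of energy $\omega\ll1/r_*$ is located either in the throat, at $r-r_*\lesssim\lambda^2\omega$, or in the exterior, at $r\gtrsim1/\omega$. Across the intermediate region, which will be called the neck, $Q$ is constant. The neck contributes $\alpha Q^2/2r_*$ to Equation (6). The other two regions contribute terms of order $\alpha\omega$, which are ordinary radiative corrections.

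As a check, the self-energy of a unit charge outside a Reissner–Nordström black hole is $\alpha GM/2r^2$ [21]. On the extreme horizon this is indeed $\alpha/2r_*$.

For a non-abelian group, $Q^2$ is replaced by the quadratic Casimir. A state with hypercharge $Y$, weak isospin $J$ and color Casimir $C_3$ therefore costs the energy:

$$E_C=\frac{\alpha_YY^2+\alpha_2J(J+1)+\alpha_3C_3}{2r_*}\tag{7}$$

with the couplings evaluated at the scale $1/r_*$. The smallest value among Standard Model fields, about $0.006/r_*$, belongs to the right-handed charged leptons.

From now on $E_C$ denotes the value for the Higgs doublet, $E_C=\alpha_H/2r_*$, with $\alpha_H=\alpha_Y/4+3\alpha_2/4$. One-loop running gives $\alpha_H$ between 0.020 and 0.026 from $10^{17}$ GeV down to $10^4$ GeV, and $\alpha_H=0.023$ is adopted. Neutrinos belong to doublets and have the same $E_C$, although they are electrically neutral.

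*Emission of Higgs States*

The s-wave of the Higgs doublet $\Phi$ has the lowest weight, and is considered first. Let $x<0$ be the tortoise coordinate of the throat, whose mouth is at $x=0$, and let $A=4\pi r_*^2$. In the throat, $\psi=\sqrt A\,\Phi$ is a canonical massless field on a half-line.

In the neck the wave equation is static, so $r^2f\partial_r\Phi$ is constant. The throat field therefore takes the exterior value $\Phi(0)$ as its boundary value, while the exterior field sees a point source of strength $A\,\partial_x\Phi$. At zeroth order in $\omega r_*$ the two regions decouple, and $\psi$ obeys a Dirichlet condition. At first order both matching conditions follow from the interaction:

$$\mathcal H_T=O_a^\dagger U_{ab}\Phi_b(0)+{\rm h.c.},\qquad O_a=\sqrt A\,\partial_x\psi_a(0)\tag{8}$$

Here $a,b=1,2$, and the overall sign is immaterial. The matrix $U$ is the Wilson line across the neck, which is required by gauge invariance. It is conjugate to the flux through the neck, and so is a rotor on the gauge group, with energy levels given by Equation (7) [18].

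The throat is in thermal equilibrium with the horizon. Write $n(\epsilon)=(e^{\epsilon/T}-1)^{-1}$. The Dirichlet modes $(2/\pi)^{1/2}\sin(\epsilon x)$ of the throat and the plane waves of the exterior give:

$$\langle O_a^\dagger(t)O_b(0)\rangle=\delta_{ab}\frac A\pi\int_{-\infty}^{\infty}\epsilon\,n(\epsilon)e^{i\epsilon t}d\epsilon,\qquad
\langle\Phi_a(t)\Phi_b^\dagger(0)\rangle=\delta_{ab}\int_0^\infty\frac{\omega}{4\pi^2}e^{-i\omega t}d\omega\tag{9}$$

The variable $\epsilon$ is the energy given up by the throat, and the same expressions hold for the reversed operators.

To emit one particle of energy $\omega$, the throat must supply $\epsilon=\omega+E_C$. The golden rule then gives, for each of the four Higgs states:

$$\frac{dN}{dt\,d\omega}=\frac2\pi r_*^2\,\omega\,(\omega+E_C)\,n(\omega+E_C)\tag{10}$$

For $E_C=0$ this is the Hawking spectrum with greybody factor $4r_*^2\omega^2$. The corresponding absorption cross section equals the horizon area, as it must [22], which checks the normalization of Equation (8).

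For $T\ll E_C$ the rate is exponentially small. Each emission is followed by a discharge that releases about $E_C$, so the luminosity is $(8/\pi)r_*^2E_C^2T^2e^{-E_C/T}$. Every other charged field is suppressed by its own Boltzmann factor.

The black hole can still radiate through second-order processes in which the rotor returns to its ground state $|0\rangle$. The state $U_{ab}|0\rangle$ has energy $E_C$. Hypercharge conservation gives $\langle0|U_{ab}U_{cd}|0\rangle=0$, and Schur orthogonality gives:

$$\langle0|U_{ab}(U^\dagger)_{cd}|0\rangle=\tfrac12\delta_{ad}\delta_{bc}\tag{11}$$

When all real quanta have energies much smaller than $E_C$, every energy denominator equals $E_C$. Adding the two orderings of the terms in Equation (8), one obtains:

$$\mathcal H_{\rm eff}=-\frac{\langle0|\mathcal H_T^2|0\rangle}{E_C}=-\frac{(O^\dagger O)\,(\Phi^\dagger\Phi)}{E_C}\tag{12}$$

Self-contractions have been omitted, since they do not transfer energy between the throat and the exterior. Higher orders in $\mathcal H_T$ are suppressed by $AE_C^2\sim\alpha_H^2$ or by $Av^2$.

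The golden rule requires the spectral densities of the two factors in Equation (12). For the throat, the Wick theorem gives twice the convolution of Equation (9) with itself. One has:

$$\int_{-\infty}^\infty\epsilon\,n(\epsilon)\,(\Omega-\epsilon)\,n(\Omega-\epsilon)\,d\epsilon=\frac{\Omega}{6}(\Omega^2+4\pi^2T^2)\,n(\Omega)\tag{13}$$

Hence the spectral density for an energy loss $\Omega$ is $S(\Omega)=(16/3)r_*^4\,\Omega(\Omega^2+4\pi^2T^2)n(\Omega)$.

In the exterior, $\Phi^\dagger\Phi$ creates pairs of its four real components. It also contains a term $vh$, which creates a single Higgs boson of mass $m_h$. Its spectral density is:

$$\varrho(\Omega)=\frac{\Omega^3}{48\pi^4}+\frac{v^2}{4\pi^2}\sqrt{\Omega^2-m_h^2}\tag{14}$$

The first term holds for $\Omega\gg m_h$. By the equivalence theorem it describes $hh$, $ZZ$ and $W^+W^-$ in the ratio $1:1:2$. The emission spectrum $2\pi S\varrho/E_C^2$ is then:

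$$\frac{dN}{dt\,d\Omega}=\frac{32\pi r_*^4}{3E_C^2}\,\frac{\Omega(\Omega^2+4\pi^2T^2)}{e^{\Omega/T}-1}\,\varrho(\Omega)\tag{15}$$

The power is emitted at energies of several times $T$, so $m_h$ may be neglected for $T\gtrsim100$ GeV. The integrals $\int_0^\infty\Omega^pn\,d\Omega$ for $p=3,5,7$ equal $\pi^4T^4/15$, $8\pi^6T^6/63$ and $8\pi^8T^8/15$. Multiplying Equation (15) by $\Omega$ and integrating, the luminosity is:

$$\mathcal L=\frac{b\,r_*^6}{\alpha_H^2}\,T^6\,(T^2+T_v^2),\qquad b=\frac{2624\pi^5}{2835}\simeq283,\qquad T_v=\sqrt{\frac{186}{41}}\,v\simeq524\ {\rm GeV}\tag{16}$$

Notice that the shape of the lapse function has dropped out.

Equation (16) exceeds the first-order Higgs luminosity for $T<E_C/25$. The first-order luminosity of right-handed leptons is of order $r_*^4T^3E_R^3e^{-E_R/T}$, with $E_R\simeq0.006/r_*$, and becomes negligible at about the same temperature. The blockade is therefore complete for:

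$$r_*T\lesssim3\times10^{-4}\tag{17}$$

*Other Neutral Channels*

Any process that leaves the rotor in its ground state couples a gauge singlet of the throat, of weight $\Delta$, to a local gauge singlet of the exterior, of mass dimension $d$. By dimensional analysis its luminosity scales as $r_*^{-2}(r_*T)^{2\Delta+2d}$. Conserved quantities of the throat do not radiate.

By Equation (5), the remaining Standard Model singlets of the throat have $\Delta\ge2$. This value is attained only by $O^\dagger O$ and, if $\lambda=r_*$, by the dipole modes of the hypercharge field. In the exterior $d\ge2$, with equality only for $\Phi^\dagger\Phi$ and the hypercharge field strength. Gravitons couple through the Weyl tensor, which has $d=3$.

Thus the only channel that can compete with Equation (16) is the dipole emission of hypercharge bosons. For the Bardeen metric it scales as $T^{5+\sqrt{13}}$, and is subleading. For the Hayward metric it scales as $T^8$, and its coefficient is needed.

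The six dipole modes obey $f(fu')'+(\omega^2-2f/r^2)u=0$. In the throat the potential is $2\kappa^2/\sinh^2\kappa x$, with $\kappa=2\pi T$. The ingoing solution of unit amplitude is:

$$u=e^{-i\omega x}\,\frac{i\omega+\kappa\coth\kappa x}{i\omega-\kappa}\tag{18}$$

Near the mouth its modulus is $(r-r_*)/[r_*^2(\omega^2+\kappa^2)^{1/2}]$.

In the neck, with $s=r/r_*$, one has $f=(2s^3-3s^2+1)/(2s^3+1)$. The static equation has the exact solution $(s^2-s^{-1})/3$, which behaves as $s-1$ near the horizon. Consequently $|u|\to r^2/[3r_*^3(\omega^2+\kappa^2)^{1/2}]$ at large $r$.

This must match the exterior wave $a\,\omega r\,j_1(\omega r)\simeq a\omega^2r^2/3$, whose incident amplitude is $|a|/2$. The greybody factor $4/|a|^2$ and the luminosity are therefore:

$$\Gamma=4r_*^6\omega^4(\omega^2+\kappa^2),\qquad \mathcal L_Y=\frac{6}{2\pi}\int_0^\infty\omega\,\Gamma\,n\,d\omega=\frac{1312\pi^7}{105}r_*^6T^8\tag{19}$$

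The ratio of $\mathcal L_Y$ to the $T^8$ term of Equation (16) is $27\pi^2\alpha_H^2/2\simeq0.07$. This channel will be neglected.

## 4. Primordial Regular Black Holes

A primordial black hole first evaporates in the usual way. Its temperature then passes through a maximum and falls into the range (17). The later evolution follows from $dE/dt=-\mathcal L$ and Equations (4) and (16). In terms of $y=T_v^2/T^2$, the equation separates:

$$\frac{y^2}{1+y}\frac{dy}{dt}=\frac{b\,r_*^6T_v^6}{2\pi^2I\alpha_H^2}\tag{20}$$

The earlier stages are faster, and the initial conditions are soon forgotten. The solution is:

$$F(y)\equiv\frac{y^2}{2}-y+\ln(1+y)=\frac{b\,r_*^6T_v^6}{2\pi^2I\alpha_H^2}\,t\tag{21}$$

For the Hayward metric the right side equals $0.14\,(M_*/10^6\,{\rm g})^3(t/t_0)$, where $t_0=4.35\times10^{17}$ s is the present age of the universe. For the Bardeen metric it is smaller by a factor $4/9$.

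From Equations (4), (16) and (21), one obtains:

$$\mathcal L=\frac{(1+y)F}{y^3}\,\frac Et,\qquad -\frac{d\ln\mathcal L}{d\ln t}=\frac{(3y+4)F}{y^3}\le\frac32\tag{22}$$

The inequality holds because $3y^3/(6y+8)-F$ vanishes at $y=0$ and has the non-negative derivative $y^2(3y+2)/[(1+y)(3y+4)^2]$.

For $T\gg T_v$ one has $F\simeq y^3/3$, and the luminosity per unit mass becomes:

$$\frac{\mathcal L}{M_*}=\left(\frac{4\pi^2\eta}{3t}\right)^{4/3}\left(\frac{\alpha_H^2M_*r_*^2}{b}\right)^{1/3}\tag{23}$$

With $M_4=M_*/10^4$ g, the Hayward metric gives:

$$T\simeq6.1\ {\rm TeV}\;M_4^{-1/2}\left(\frac{t_0}{t}\right)^{1/6},\qquad
\frac{\mathcal L}{M_*}\simeq4.2\times10^{-30}\ {\rm s^{-1}}\;M_4\left(\frac{t_0}{t}\right)^{4/3}\tag{24}$$

For the Bardeen metric the luminosity is smaller by a factor $(2/3)^{1/3}\simeq0.87$. The remnants are much hotter than the cosmic background, whose absorption can be ignored.

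Without the blockade, Equation (10) with $E_C=0$ would cool a $10^4$ g remnant to $T=m_h$ in about one second, leaving $E/M_*\sim2\times10^{-15}$. With the blockade, the same object retains $E/M_*\sim2\times10^{-10}$ at recombination. It radiates less at a given temperature, and for this reason it is still luminous when its emission can be observed.

*Upper Limits for Remnant Masses from the Microwave Background*

Energy injected during and after recombination changes the ionization history. For annihilating dark matter, the effective power deposited per unit dark matter mass is $p_{\rm ann}\rho_{dm}(z)$. The Planck data require $p_{\rm ann}<3.2\times10^{-28}\ {\rm cm^3\,s^{-1}\,GeV^{-1}}$ at 95% confidence [23], with $\rho_{dm}=1.26\times10^{-6}(1+z)^3\ {\rm GeV\,cm^{-3}}$.

For remnants forming a fraction $f_{dm}$ of the dark matter, the corresponding quantity is $f_{\rm eff}f_{dm}\mathcal L/M_*$, where $f_{\rm eff}$ is the deposition efficiency. For $W$, $Z$ and Higgs bosons $f_{\rm eff}$ is close to 0.2. It varies little at high energies, where the decay products cascade rapidly [24]. The low value 0.15 is adopted here.

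The two injection histories can be compared directly. By Equation (22), $\mathcal L$ falls no faster than $t^{-3/2}$, whereas $\rho_{dm}$ falls at least that fast. If the remnants inject more energy than the limiting annihilation model at some time, they continue to do so afterwards.

Take this time to be $t_1=4.1\times10^{12}$ s, corresponding to $z=2000$. Energy injected earlier enters a fully ionized plasma and has no appreciable effect on the anisotropies. A necessary condition for the remnants to be allowed is then:

$$f_{\rm eff}f_{dm}\frac{\mathcal L(t_1)}{M_*}<p_{\rm ann}\rho_{dm}(t_1)=3.2\times10^{-24}\ {\rm s^{-1}}\tag{25}$$

Table 1 gives the values that follow from Equations (21) and (22). All entries satisfy the condition (17), as well as $T>100$ GeV.

**Table 1.** State of Hayward remnants at $z=2000$ and upper limit on their dark matter fraction.

| $M_*$ (g) | $T$ (TeV) | $r_*T$ | $E/M_*$ | $\mathcal L/M_*$ (s$^{-1}$) | Limit on $f_{dm}$ |
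|---|---|---|---|---|---|
| $10^4$ | 42 | $2.1\times10^{-6}$ | $2.6\times10^{-10}$ | $2.1\times10^{-23}$ | $1.0$ |
| $10^6$ | 4.2 | $2.1\times10^{-5}$ | $2.6\times10^{-8}$ | $2.1\times10^{-21}$ | $1.0\times10^{-2}$ |
| $10^8$ | 0.36 | $1.8\times10^{-4}$ | $1.9\times10^{-6}$ | $1.9\times10^{-19}$ | $1.1\times10^{-4}$ |

These results are summarized by:

$$f_{dm}\lesssim\frac{10^4\ {\rm g}}{M_*}\qquad(M_*\le10^8\ {\rm g})\tag{26}$$

The coefficient is about 15% larger for the Bardeen metric.

At $10^9$ g the approximations become marginal. Equation (21) gives $f_{dm}\lesssim2\times10^{-5}$ there, which should be read as an estimate, but leaves no room for $f_{dm}=1$. At still higher masses the standard evaporation limits take over [13].

Consequently, remnants of evaporation can constitute all of the dark matter only if $M_*\lesssim10^4$ g, that is, $r_*\lesssim10^{-24}$ cm. For comparison, the black-body law used in [4] gives $\mathcal L/M_*=540\pi M_*r_*^2/t^2$ for photon emission. This satisfies Equation (25) even at $M_*=10^9$ g.

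The main corrections to Equation (16) are anomalous dimensions, of relative size $\alpha_H\ln(E_C/T)$, together with similar terms from the top Yukawa coupling. They are expected to amount to some tens of percent. By Equation (23), even a factor of two in $b$ would move the limit by only 26%. Moreover, the comparison at $z=2000$ is conservative. At $z=600$, where the anisotropies are most sensitive to annihilation, remnants saturating Equation (26) inject more than twice the allowed power.

An independent test is provided by gamma rays. At present the remnants resemble decaying dark matter with a lifetime $M_*/\mathcal L\simeq2.4\times10^{29}M_4^{-1}$ s. The isotropic gamma-ray background requires lifetimes above $(1\text{–}5)\times10^{28}$ s, over a wide range of masses and for channels that include $hh$, $ZZ$ and $W^+W^-$ [25]. The weaker value gives $M_*\lesssim3\times10^5$ g, without any use of recombination physics.

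The limit can also be expressed in terms of the fraction $\beta$ of the radiation that collapses, at a temperature $T_f$, into black holes of initial mass $M_i$. If these never dominate the expansion, their number per unit entropy is conserved. The observed dark matter density per unit entropy is 0.44 eV, so that:

$$\beta\simeq6\times10^{-22}\,f_{dm}\,\frac{M_i}{M_*}\left(\frac{10^{12}\ {\rm GeV}}{T_f}\right)\tag{27}$$

This relation is standard [26]. The estimate of [4] corresponds to omitting the factor $M_i/M_*$, which accounts for the evaporated mass. Inserting Equation (26) lowers the largest allowed $\beta$ by the factor $10^4\,{\rm g}/M_*$, for $M_*$ between $10^4$ and $10^8$ g.

*Remnants Near the Planck Mass*

The thermal description requires $E\gg T$ [27], which holds until today for $M_*\gtrsim1$ g. For lighter remnants only an estimate can be given.

Suppose that the quantum fluctuations of the throat are described by the Schwarzian theory, as they are for charged black holes [18]. Its coupling is then the constant $I$ of Equation (4). The density of states and the matrix elements of an operator with $\Delta=2$ are known [28]. They replace the factor $(\Omega^2+4\pi^2T^2)n(\Omega)$ in Equation (15) by:

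$$\frac{[1+(k+k')^2][1+(k-k')^2]}{4I^2}\,\frac{\sinh2\pi k'}{\cosh2\pi k-\cosh2\pi k'}\tag{28}$$

where $k^2=2IE$ and $k'^2=2I(E-\Omega)$. The thermal factor is recovered for $k\gg1$.

For $k\ll1$ the expression tends to $k'/8\pi I^3\Omega$, and the total pair emission rate is:

$$\frac{dN}{dt}=\frac{8\sqrt2}{2835\pi^4}\,\frac{r_*^4E^{9/2}}{E_C^2I^{5/2}}\tag{29}$$

Each emission now removes a sizable part of $E$, so the typical energy left at time $t$ is that for which this rate is of order $1/t$. This gives $E\sim10^6\,{\rm GeV}\,(M_*/M_P)^{1/3}$ today, and $M_*/\mathcal L\sim3\times10^{31}(M_*/M_P)^{2/3}$ s, for $M_*\lesssim10^3M_P$. Such remnants are fainter, per unit mass, than those at the limit (26) by two orders of magnitude or more.

A horizon of about one Planck length, as assumed in [4], lies outside any controlled calculation. The extrapolation nevertheless indicates no conflict with observations.

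## 5. Discussions

A vanishing temperature at the end point of evaporation does not by itself make a remnant dark. What matters is how quickly that point is approached. In the present work it was shown that the Standard Model cools a regular black hole very inefficiently. Once the temperature is below about $3\times10^{-4}/r_*$, charged quanta cannot escape singly, and the energy is carried mainly by the singlet $\Phi^\dagger\Phi$. The luminosity then decays as $t^{-4/3}$ for $T\gg T_v$, more slowly than the $t^{-2}$ of a black body.

The resulting limit, $M_*\lesssim10^4$ g, removes five decades of mass that the usual evaporation arguments leave open. It depends on the geometry only through $\eta$ and $r_*/GM_*$, and it is independent of the initial mass function. It also covers black holes born close to the extreme state, provided that their initial excess energy is well above the small values of $E/M_*$ in Table 1.

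Mergers of remnants can produce an additional signal, which may lead to stronger limits [14]. That signal depends on the formation and survival of binaries, and it falls faster than linearly with the abundance. Equation (26) follows from the emission of each isolated object.

The conclusions rest on the assumptions listed in Section 3. A light gauge singlet, such as an axion or a right-handed neutrino, would not be blockaded. It would cool the remnants faster and weaken the limit. A non-minimal coupling of the Higgs field would change the coefficient in Equation (16) for the Hayward metric, whose scalar curvature vanishes on the extreme horizon. For the Bardeen metric it would also change the exponent. Geometries with $\lambda<r_*$ require a separate treatment, since hypercharge emission eventually dominates in that case. As in [4], it has also been assumed that the instability of the inner horizon [5] does not destroy the regular geometry.

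Finally, the scenario can be tested near the limit. A population of $10^4$ g remnants would emit $hh$, $ZZ$ and $W^+W^-$ pairs today, with the spectrum (15) and a power peaking near $\Omega\simeq6T\simeq36$ TeV. Its luminosity would be lower than the gamma-ray limits of [25] by a factor of only 5 to 25. Since Equation (24) fixes both the energy and the luminosity in terms of $M_*$, a detection would measure the size of the regular core and check the mechanism at the same time.
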